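\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=3cm,bottom=3cm,outer=3.5cm,inner=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\RV}{{\rm RV}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bzero}{{\mathbf 0}}
\newcommand{\wt}{\widetilde}
\newcommand{\vep}{\varepsilon}
\newcommand{\stw}{\stackrel{w}{\to}}

\begin{document}

\title[Homogeneous mappings: a short proof]{Homogeneous mappings of regularly varying vectors:\\ a short proof}
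\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dyszewski and Mikosch describes the tail measure of a product-type function of two independent regularly varying random vectors. We give a short proof of this theorem in full generality. Once the leading term has been subtracted, two remainders are left, and both are evaluated by the same elementary lemma. The argument uses neither Breiman's lemma nor the closure of univariate regular variation under multiplication. As applications, we obtain a version of the theorem without the tail balance condition and recover the univariate closure property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Products of regularly varying factors -- the univariate case}
A non-negative random variable $U$ is called {\em regularly varying with index $\alpha>0$} if
\[
\lim_{t\to\infty}\frac{\P(U>\lambda t)}{\P(U>t)}=\lambda^{-\alpha}\,,\qquad \lambda>0\,.
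\]
The moments of $U$ of order larger than $\alpha$ are then infinite; see Bingham et al.~\cite{BGT} for the general theory.

Let $V\ge 0$ be independent of $U$. If $V$ has a finite moment of some order larger than $\alpha$, then $\P(UV>t)\sim\E[V^\alpha]\,\P(U>t)$. This is Breiman's lemma \cite{Breiman}. If instead $V$ is itself regularly varying with index $\alpha$, then so is $UV$, by a theorem of Embrechts and Goldie \cite{EG}. In this case the event that both factors are large may account for a positive proportion of $\P(UV>t)$, and no simple formula for this probability is available in general. Cline \cite{Cline} studied such product tails in detail. For the corresponding additive problem with long-tailed distributions, Foss et al.~\cite{FKZ} gave short proofs based on comparing one convolution tail with another, without evaluating either.

\subsection{Products of regularly varying factors -- the multivariate case}
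We fix a norm on each of the Euclidean spaces below and write $\wt\bx=\bx/\|\bx\|$ for $\bx\neq\bzero$. We let $\wt\bzero$ be an arbitrary fixed unit vector. An $\R^{d_\bX}$-valued random vector $\bX$ is {\em regularly varying} if $\|\bX\|$ is regularly varying with some index $\alpha_\bX>0$ and
\begin{equation}\label{eq:spectral}
\P\big(\wt\bX\in\cdot\ \big|\ \|\bX\|>t\big)\stw\P(\Theta_\bX\in\cdot)\,,\qquad t\to\infty\,,
\end{equation}
for some random unit vector $\Theta_\bX$. An equivalent requirement is that, for every $r>0$,
\begin{equation}\label{eq:rv}
\mu^\bX_t:=\frac{\P(t^{-1}\bX\in\cdot)}{\P(\|\bX\|>t)}\stw\mu^\bX
\quad\text{as finite measures on }\{\bx:\|\bx\|>r\}\,,
\end{equation}
where $\mu^\bX$ is a non-null measure on $\R^{d_\bX}\setminus\{\bzero\}$ with $\mu^\bX(\lambda\,\cdot)=\lambda^{-\alpha_\bX}\mu^\bX(\cdot)$ for $\lambda>0$. We then write $\bX\in\RV(\alpha_\bX,\mu^\bX)$. The two limits are related by
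\begin{equation}\label{eq:polar}
\mu^\bX\big(\{\bx:\|\bx\|>r,\ \wt\bx\in\cdot\}\big)=r^{-\alpha_\bX}\,\P(\Theta_\bX\in\cdot)\,,\qquad r>0\,.
\end{equation}
In particular, spheres centered at the origin are $\mu^\bX$-null. These are standard forms of the definition, equivalent to the one by vague convergence; see Resnick \cite{Resnick}.

Let $\psi\colon\R^{d_\bX}\times\R^{d_\bY}\to\R^{d_\bZ}$ be continuous and suppose that, for some $a_\bX,a_\bY>0$,
\begin{equation}\label{eq:hom}
\psi(s\bx,t\by)=s^{a_\bX}t^{a_\bY}\psi(\bx,\by)\,,\qquad s,t\ge0\,.
\end{equation}

\begin{example}
Ordinary and Kronecker products of matrices satisfy \eqref{eq:hom} with $a_\bX=a_\bY=1$. The quadratic form $\bx^\top\by\,\bx$ in a vector $\bx$ and a matrix $\by$ satisfies it with $a_\bX=2$, $a_\bY=1$.
\end{example}

For matrix products in which one factor has a lighter tail, the analog of Breiman's lemma is due to Basrak et al.~\cite{BDM}. Dyszewski and Mikosch \cite[Theorem~2.1]{DM} found the tail measure of $\psi(\bX,\bY)$ for general $\psi$ and independent regularly varying $\bX,\bY$, including the case of equally heavy tails.

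The proof in \cite{DM} first establishes, in three lemmas, uniform convergence of certain conditional expectations. It then splits the expectation of a test function into three parts according to the sizes of $\bX$ and $\bY$. The main part requires a change of measure, a second splitting into three, and upper and lower bounds based on Breiman's lemma. The theorem of Embrechts and Goldie is used as well.

We replace these splittings by the exact identity \eqref{eq:identity}. Its leading term is a constant multiple of the normalizing probability and needs no estimate. The other two terms are expectations of signed functions which are small near the origin, and Lemma~\ref{lem:key} gives the limits of both. Besides the definition of regular variation and the fact about moments quoted above, we use only basic properties of integrals and of weak convergence.

Some ingredients have earlier sources. The functions $g$ and $h$ of Section~\ref{sec:proof} come from \cite{DM}. So does the idea of bounding an error by $\vep$ times the product tail through uniform convergence on the sphere; we prove the required uniformity in a few lines. Univariate forms of this comparison, and of the lower bound in Lemma~\ref{lem:fatou}, appear in \cite[Sections~2 and~3]{FKZ}; see also \cite{Cline,EG}. Our contribution is the centering in \eqref{eq:identity}, which reduces the theorem to Lemma~\ref{lem:key}.

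\subsection{Organization of the article}
The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. In Section~\ref{sec:appl} we show what the same argument gives without the balance condition, and we deduce the univariate results for two regularly varying factors.

\section{Main result}\label{sec:main}
From now on $\bX\in\RV(\alpha_\bX,\mu^\bX)$ and $\bY\in\RV(\alpha_\bY,\mu^\bY)$ are independent, $\psi$ is continuous and satisfies \eqref{eq:hom}, and $\bZ=\psi(\bX,\bY)$. Put
\[
U=\|\bX\|^{a_\bX}\,,\quad V=\|\bY\|^{a_\bY}\,,\quad
\alpha=\frac{\alpha_\bX}{a_\bX}\,,\quad \beta=\frac{\alpha_\bY}{a_\bY}\,,\quad w(t)=\P(UV>t)\,.
\]
Thus $U$ and $V$ are regularly varying with indices $\alpha$ and $\beta$. The {\em tail balance condition} asks for the existence of finite limits
\begin{equation}\label{eq:balance}
c_\bX=\lim_{t\to\infty}\frac{\P(U>t)}{w(t)}\,,\qquad
c_\bY=\lim_{t\to\infty}\frac{\P(V>t)}{w(t)}\,.
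\end{equation}
Throughout, a term with a factor $c_\bX=0$ or $c_\bY=0$ is read as zero, even if the accompanying integral diverges. We set
\[
\kappa=1-c_\bX\,\E[V^\alpha]-c_\bY\,\E[U^\beta]\,.
\]
Let $\mathcal C$ be the class of bounded continuous functions $f\colon\R^{d_\bZ}\to[0,\infty)$ that vanish in a neighborhood of the origin. It contains all non-negative continuous functions with compact support in $\R^{d_\bZ}\setminus\{\bzero\}$.

\begin{theorem}[Dyszewski and Mikosch \cite{DM}]\label{thm:main}
Assume \eqref{eq:balance}. Then $\kappa\in[0,1]$, and the measures $\eta_t=\P(t^{-1}\bZ\in\cdot)/w(t)$ converge vaguely on $\R^{d_\bZ}\setminus\{\bzero\}$, as $t\to\infty$, to
\begin{equation}\label{eq:eta}
\begin{split}
\eta(\cdot)={}&\kappa\,\E\big[\mu^\bX(\{\bx:\psi(\bx,\Theta_\bY)\in\cdot\})\big]\\
&+c_\bX\,\E\big[\mu^\bX(\{\bx:\psi(\bx,\bY)\in\cdot\})\big]
+c_\bY\,\E\big[\mu^\bY(\{\by:\psi(\bX,\by)\in\cdot\})\big]\,.
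\end{split}
\end{equation}
In fact, $\int f\,d\eta_t\to\int f\,d\eta<\infty$ for every $f\in\mathcal C$. If $\eta$ is non-null, then $\bZ\in\RV(\alpha\wedge\beta,\mu^\bZ)$ with $\mu^\bZ=\eta/\eta(\{\bz:\|\bz\|>1\})$.
\end{theorem}

\begin{remark}\label{rem:sym}
Exchanging the roles of $\bX$ and $\bY$, together with the arguments of $\psi$, changes neither the assumptions nor $\eta_t$. Once convergence is proved, it follows that the right-hand side of \eqref{eq:eta} is invariant under this exchange.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Write $\bX_t=t^{-1/a_\bX}\bX$ and $\bY_t=t^{-1/a_\bY}\bY$, and define
\[
p(\by)=\P\big(U\|\by\|^{a_\bY}>1\big)\,,\qquad q(\bx)=\P\big(\|\bx\|^{a_\bX}V>1\big)\,.
\]
By independence, $\E[p(\bY_t)]=\E[q(\bX_t)]=w(t)$. By \eqref{eq:polar} and Fubini's theorem,
\begin{equation}\label{eq:intp}
\int k(\wt\by)\,p(\by)\,\mu^\bY(d\by)=\E[k(\Theta_\bY)]\,\E[U^\beta]
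\end{equation}
for every non-negative Borel function $k$ on the unit sphere. We begin with two lemmas.

\begin{lemma}\label{lem:fatou}
We have $c_\bX\,\E[V^\alpha]+c_\bY\,\E[U^\beta]\le1$. In particular, $\kappa\in[0,1]$, and each of the two moments is finite if its coefficient is positive.
\end{lemma}

\begin{proof}
The events $\{UV>t,\,V\le\sqrt t\}$ and $\{UV>t,\,U\le\sqrt t\}$ are disjoint, so
\[
1\ge\int_{(0,\sqrt t]}\frac{\P(U>t/v)}{w(t)}\,\P(V\in dv)+\int_{(0,\sqrt t]}\frac{\P(V>t/u)}{w(t)}\,\P(U\in du)\,.
\]
The integrands tend to $c_\bX v^\alpha$ and $c_\bY u^\beta$. Apply Fatou's lemma.
\end{proof}

The next lemma says that a test function for $\mu^\bY$ need not vanish near the origin. It is enough that it be small there compared with $p$.

\begin{lemma}\label{lem:key}
Let $D\colon\R^{d_\bY}\to\R$ be a bounded Borel function which is continuous $\mu^\bY$-a.e. Suppose that $D(\bzero)=0$ and $D(\by)=o(p(\by))$ as $\by\to\bzero$. Then
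\[
\lim_{t\to\infty}\frac{\E[D(\bY_t)]}{w(t)}=c_\bY\int D\,d\mu^\bY\,,
\]
and $D$ is $\mu^\bY$-integrable if $c_\bY>0$. By symmetry, the same holds with $\bX,q$ in place of $\bY,p$.
\end{lemma}

\begin{proof}
Fix $\vep>0$. For all small $\delta>0$ we have $|D|\le\vep\,p$ on $\{\|\by\|\le\delta\}$. Since $\E[p(\bY_t)]=w(t)$,
\[
\bigg|\frac{\E[D(\bY_t)]}{w(t)}-\frac{\P(V>t)}{w(t)}\int_{\|\by\|>\delta}D\,d\mu^\bY_{t^{1/a_\bY}}\bigg|
=\frac{\big|\E[D(\bY_t)\1(\|\bY_t\|\le\delta)]\big|}{w(t)}\le\vep\,.
\]
By \eqref{eq:rv} and \eqref{eq:balance}, the subtracted term tends to $c_\bY\int_{\|\by\|>\delta}D\,d\mu^\bY$. If $c_\bY=0$, let $\vep\downarrow0$. If $c_\bY>0$, then $\int p\,d\mu^\bY=\E[U^\beta]<\infty$ by \eqref{eq:intp} and Lemma~\ref{lem:fatou}. Hence $D$ is integrable, and we let $\delta\downarrow0$ and then $\vep\downarrow0$.
\end{proof}

\begin{proof}[\bf Main steps in the proof of Theorem~\ref{thm:main}]
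Fix $f\in\mathcal C$ and put
\[
g(\by)=\int f(\psi(\bx,\by))\,\mu^\bX(d\bx)\,,\qquad
h(\bx)=\int f(\psi(\bx,\by))\,\mu^\bY(d\by)\,,\qquad m=\E[g(\Theta_\bY)]\,.
\]
As $\psi$ is bounded on the product of the unit spheres, \eqref{eq:hom} provides an $r>0$ such that $f(\psi(\bx,\theta))=0$ whenever $\|\bx\|\le r$ and $\|\theta\|=1$. By bounded convergence, $g$ is therefore bounded and continuous on the unit sphere. Homogeneity of $\psi$ and $\mu^\bX$ gives $g(\bY)=V^\alpha g(\wt\bY)$. Define
\begin{align*}
D_1(\by)&=\E[f(\psi(\bX,\by))]-g(\wt\by)\,p(\by)\,,\\
D_2(\bx)&=\E\big[(g(\wt\bY)-m)\,\1(\|\bx\|^{a_\bX}V>1)\big]\,.
\end{align*}
Both functions are bounded and equal zero at the origin. Away from the origin they are continuous except on countably many spheres, which correspond to the atoms of $U$ and $V$, respectively. Thus they are continuous a.e.\ with respect to $\mu^\bY$ and $\mu^\bX$, respectively. By independence and \eqref{eq:hom},
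\begin{align*}
\E[D_1(\bY_t)]&=\E[f(t^{-1}\bZ)]-\E\big[g(\wt\bY)\1(UV>t)\big]\,,\\
\E[D_2(\bX_t)]&=\E\big[g(\wt\bY)\1(UV>t)\big]-m\,w(t)\,.
\end{align*}
Adding these equations, we obtain
\begin{equation}\label{eq:identity}
\int f\,d\eta_t=m+\frac{\E[D_1(\bY_t)]}{w(t)}+\frac{\E[D_2(\bX_t)]}{w(t)}=:m+J_1(t)+J_2(t)\,.
\end{equation}

\smallskip\noindent
{\bf Analysis of $J_1$.} We check that $D_1(\by)=o(p(\by))$ as $\by\to\bzero$. By compactness of the sphere it suffices to consider non-zero $\by_n\to\bzero$ with $\wt\by_n\to\theta$. For $s_n=\|\by_n\|^{-a_\bY/a_\bX}\to\infty$ we have $\psi(\bX,\by_n)=\psi(\bX/s_n,\wt\by_n)$ and $p(\by_n)=\P(\|\bX\|>s_n)$. Hence
\[
\frac{D_1(\by_n)}{p(\by_n)}=\int_{\|\bx\|>r}f(\psi(\bx,\wt\by_n))\,\mu^\bX_{s_n}(d\bx)-g(\wt\by_n)\to g(\theta)-g(\theta)=0\,.
\]
Indeed, $f\circ\psi$ is bounded and continuous, and by \eqref{eq:rv} and Slutsky's theorem $\mu^\bX_{s_n}\otimes\delta_{\wt\by_n}\stw\mu^\bX\otimes\delta_\theta$ on $\{\|\bx\|>r\}\times\R^{d_\bY}$. Now Lemma~\ref{lem:key}, Fubini's theorem and \eqref{eq:intp} yield the finite limit
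\[
J_1(t)\to c_\bY\int D_1\,d\mu^\bY=c_\bY\,\E[h(\bX)]-c_\bY\,m\,\E[U^\beta]\,.
\]

\smallskip\noindent
{\bf Analysis of $J_2$.} By \eqref{eq:spectral}, applied to $\bY$,
\[
\frac{D_2(\bx)}{q(\bx)}=\E\big[g(\wt\bY)\ \big|\ V>\|\bx\|^{-a_\bX}\big]-m\to0\,,\qquad\bx\to\bzero\,.
\]
So Lemma~\ref{lem:key} applies again. Since $\mu^\bX(\{\bx:\|\bx\|^{a_\bX}V>1\})=V^\alpha$, and $\E[V^\alpha]<\infty$ if $c_\bX>0$, Fubini's theorem yields the finite limit
\[
J_2(t)\to c_\bX\,\E\big[(g(\wt\bY)-m)V^\alpha\big]=c_\bX\,\E[g(\bY)]-c_\bX\,m\,\E[V^\alpha]\,.
\]
Inserting the two limits in \eqref{eq:identity}, we arrive at
\[
\int f\,d\eta_t\to\kappa\,m+c_\bX\,\E[g(\bY)]+c_\bY\,\E[h(\bX)]=\int f\,d\eta<\infty\,.
\]

\smallskip\noindent
{\bf Regular variation of $\bZ$.} By Remark~\ref{rem:sym} we may assume $\alpha\le\beta$. By \eqref{eq:hom}, the first two terms in \eqref{eq:eta} are homogeneous of order $-\alpha$, and the third is homogeneous of order $-\beta$. If $\alpha<\beta$, then $\E[U^\beta]=\infty$, so $c_\bY=0$ by Lemma~\ref{lem:fatou} and the third term is absent. In either case,
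\begin{equation}\label{eq:etahom}
\eta(\lambda\,\cdot)=\lambda^{-(\alpha\wedge\beta)}\,\eta(\cdot)\,,\qquad\lambda>0\,.
\end{equation}
It follows that $\eta$ charges no sphere centered at the origin. Convergence for all $f\in\mathcal C$ therefore gives $\eta_t\stw\eta$ on each set $\{\|\bz\|>\lambda\}$, $\lambda>0$. In particular,
\[
\frac{\P(\|\bZ\|>t)}{w(t)}\to\eta(\{\bz:\|\bz\|>1\})\,.
\]
If $\eta$ is non-null, this limit is positive by \eqref{eq:etahom}. Dividing $\eta_t$ by the left-hand side gives \eqref{eq:rv} for $\bZ$, with the stated limit $\mu^\bZ$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Limit points without the balance condition}
The proof identifies all limit points of $(\eta_t)$, whether or not \eqref{eq:balance} holds.

\begin{corollary}\label{cor:subseq}
Every sequence $t_n\to\infty$ has a subsequence along which the limits in \eqref{eq:balance} exist and are finite. Along any such subsequence, $\int f\,d\eta_t\to\int f\,d\eta$ for all $f\in\mathcal C$, where $\eta$ is given by \eqref{eq:eta} with the corresponding constants $c_\bX,c_\bY$. Each such $\eta$ satisfies \eqref{eq:etahom}.
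\end{corollary}

\begin{proof}
The ratios in \eqref{eq:balance} are bounded because $w(t)\ge\P(V>1)\,\P(U>t)$ and $w(t)\ge\P(U>1)\,\P(V>t)$. The arguments of Section~\ref{sec:proof} never compare the values of $w$ at two different points. They remain valid when $t\to\infty$ along a sequence on which these ratios converge.
\end{proof}

\subsection{Products of univariate regularly varying factors}
The following classical facts \cite{Breiman,EG} were not used above. They can now be read off from the limit measure.

\begin{corollary}
Let $U,V\ge0$ be independent and regularly varying with indices $\alpha\le\beta$. Then $UV$ is regularly varying with index $\alpha$. If $\alpha<\beta$, then $\P(UV>t)\sim\E[V^\alpha]\,\P(U>t)$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:subseq} with $\bX=U$, $\bY=V$ and $\psi(x,y)=|xy|$. Since $\eta_t((1,\infty))=1$ for all $t$, relation \eqref{eq:etahom} shows that every limit point satisfies $\eta((\lambda,\infty))=\lambda^{-\alpha}$. Hence $w(\lambda t)/w(t)\to\lambda^{-\alpha}$ for all $\lambda>0$.

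If $\alpha<\beta$, then $c_\bY=0$ for every limit point. Formula \eqref{eq:eta} with the roles of $\bX$ and $\bY$ exchanged gives
\[
\lambda^{-\alpha}=\eta((\lambda,\infty))=\kappa\,\lambda^{-\beta}+(1-\kappa)\,\lambda^{-\alpha}\,,\qquad\lambda>0\,.
\]
Thus $\kappa=0$, that is, $c_\bX=1/\E[V^\alpha]$ for every limit point.
\end{proof}

\end{document}
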